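\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Wave-function independent limits on the constituent diquark from
elastic proton-proton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quark-diquark model of elastic $pp$ scattering is studied for an arbitrary
distribution of the constituents in the nucleon. Sharp lower and upper limits on
the radius of a Gaussian diquark are derived, to all orders of multiple
scattering, in terms of the integrated opacity and the inelastic cross-section.
At 13 TeV, where the existing fit fails, the TOTEM cross-sections give
$0.86<R_d<1.06$ fm. Allowing parton densities of any shape reduces the lower
limit by less than 12\%.
\end{abstract}

\section{Introduction}

Elastic scattering at small momentum transfer is one of the few sources of
information on the size of the nucleon constituents. Bialas and Bzdak \cite{bb}
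described the ISR data by multiple scattering of a quark and a diquark. They
found the diquark radius $R_d\approx0.74$--$0.79$ fm, about that of the whole
proton. The constituent cross-sections obtained in this way also enter the
wounded constituent model of nuclear collisions \cite{wounded}.

The model was later subjected to statistical tests \cite{nc} and supplied with a
real part of the amplitude \cite{ncc}. In this form it gives $R_d=0.74$ fm at
53 GeV and $0.91$--$0.94$ fm at 7 TeV. It describes the dip region up to 8 TeV,
but no acceptable fit was found at 13 TeV \cite{cs}. A version with
L\'evy-stable distributions was proposed in \cite{chs}, where its parameters were
related to the forward observables in the single-scattering approximation.

All these values of $R_d$ come from fits in which both the nucleon wave function
and the shapes of the constituents are Gaussian. They do not tell us whether
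the large diquark is required by the data or produced by the ansatz. A smaller
diquark might be compensated by a different wave function.

In the present paper we answer this question with inequalities instead of fits.
We leave the wave function arbitrary and show that $R_d$ is nevertheless confined
to an interval. The interval is optimal for the two observables from which it is
built, and at 13 TeV its half-width is about 10\%. We then remove the Gaussian
shape of the constituents as well, and most of the lower limit survives.

The tools are classical. Jensen's inequality was applied to Glauber scattering of
composite nuclei in \cite{jg}. The level-set argument of Section 2 is standard in
rearrangement theory \cite{ll}, and Section 4 relies on the sharp Young inequality
\cite{young}. Parameter-free bounds of another kind, on single-scale Pomeron
amplitudes, were recently given in \cite{li}. To our knowledge the limits on the
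constituents obtained below are new.

The general inequalities are derived in the next section. They are applied to
Gaussian constituents in Section 3 and to constituents of any shape in
Section 4. The last section contains the conclusions and the limitations of the
method. Some constants are evaluated in the Appendix.

\section{Opacity and inelastic cross-section in the quark-diquark model}

Let $s_i$ and $s_k'$ ($i,k=q,d$) be the transverse positions of the constituents
in the two protons, and let $c_{ik}=s_k'-s_i$. At fixed positions and impact
parameter $b$, the probability that no inelastic collision occurs is
\cite{bb,glauber}
\begin{equation}
S_c(b)=\prod_{i,k}\left[1-\sigma_{ik}(b+c_{ik})\right],
\end{equation}
where $0\le\sigma_{ik}(s)\le1$ are the inelastic profiles of the constituents.
Their integrals are denoted by $\sigma_{ik}$. Brackets $\langle\dots\rangle$ stand
for the average over the positions with \emph{any} probability distribution that
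does not depend on $b$. In particular, the correlations and the quark-diquark mass
ratio are arbitrary.

In \cite{bb} the inelastic $pp$ profile is defined by
$1-\sigma(b)=\langle S_c\rangle$. If one averages amplitudes, so as to include
diffractive dissociation \cite{gw}, then
$1-\sigma(b)=\langle\sqrt{S_c}\rangle^2$. By Jensen's inequality both
prescriptions satisfy
\begin{equation}
\exp\langle\ln S_c(b)\rangle\le1-\sigma(b)\le\langle S_c(b)\rangle,
\label{jensen}
\end{equation}
and this is the only property of the average that we need.

We consider the inelastic cross-section and the integrated opacity,
\begin{equation}
\sigma_{in}=\int\sigma(b)\,d^2b,\qquad I=-\int\ln[1-\sigma(b)]\,d^2b .
\end{equation}
Both are fixed by the elastic amplitude. They obey two inequalities from which
the wave function has disappeared:
\begin{align}
I&\le-\sum_{i,k}\int\ln[1-\sigma_{ik}(s)]\,d^2s,\label{one}\\
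\sigma_{in}&\ge\int\Big\{1-\prod_{i,k}[1-\sigma_{ik}(s)]\Big\}d^2s .\label{two}
\end{align}
The first holds for any profiles, and the second for profiles that are
non-increasing functions of $|s|$. Neither depends on the number of constituents.

To obtain (\ref{one}), take the logarithm of the left inequality in
(\ref{jensen}) and integrate over $b$. All terms have the same sign, so the
integral and the average can be interchanged. The shift $b\to b-c_{ik}$ in each
term then removes the positions. Equality holds whenever the positions do not
fluctuate.

For (\ref{two}), the right inequality in (\ref{jensen}) shows that it is enough
to consider fixed positions. Let $u_{ik}$ be independent random numbers, uniform
in $[0,1]$, and let $E_{ik}$ be the set of those $b$ for which
$\sigma_{ik}(b+c_{ik})>u_{ik}$. Then $1-S_c(b)$ is the probability that $b$ lies
in at least one $E_{ik}$. Hence $\int(1-S_c)\,d^2b$ is the mean area of the union
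of these sets. Each $E_{ik}$ is a disc, possibly empty, whose radius does not
depend on $c_{ik}$. The union is at least as large as the largest disc, and
coincides with it when all $c_{ik}=0$. This proves (\ref{two}).

It remains to relate $I$ to published quantities. Unitarity gives
\begin{equation}
t_{el}(b)=1-e^{i\chi(b)}\sqrt{1-\sigma(b)} .
\end{equation}
The phase is neglected in \cite{bb}. In \cite{ncc} it has the form
$\chi=\alpha\sigma(b)$, with fitted values $\alpha\le0.12$. We assume only that
$|\chi(b)|\le\alpha\sigma(b)$. Put $\tau=1-\sqrt{1-\sigma(b)}$ and
$m_n=\int\tau^nd^2b$. Then $\sigma_{in}=2m_1-m_2$, while
\begin{equation}
\sigma_{el}-m_2=2\int\sqrt{1-\sigma}\,(1-\cos\chi)\,d^2b
\le\alpha^2\int\sigma^2\sqrt{1-\sigma}\,d^2b
\le\frac{2\alpha^2}{3\sqrt3}\,\sigma_{in}.
\end{equation}
Jensen's inequality with the weight $\tau\,d^2b/m_1$ gives
$m_n\ge m_1\eta^{n-1}$, where $\eta=m_2/m_1$. Therefore
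\begin{equation}
I=2\sum_{n\ge1}\frac{m_n}{n}\ge-\frac{2m_1}{\eta}\ln(1-\eta)
=-\sigma_{in}\frac{\ln[1-\eta(2-\eta)]}{\eta(2-\eta)} .
\end{equation}
At fixed $\sigma_{in}$ the right-hand side increases with $m_2$, so that
\begin{equation}
\frac{I}{\sigma_{in}}\ge-\frac{\ln(1-p)}{p},\qquad
p=\frac{4\tilde\sigma_{el}\sigma_{in}}{(\tilde\sigma_{el}+\sigma_{in})^2},\qquad
\tilde\sigma_{el}=\sigma_{el}-\frac{2\alpha^2}{3\sqrt3}\,\sigma_{in},
\label{data}
\end{equation}
provided $\tilde\sigma_{el}>0$. In all numerical estimates we take $\alpha=0.15$.

\section{Diquark as a Gaussian constituent}

We first keep the constituents of \cite{bb},
\begin{equation}
\sigma_{ik}(s)=A_{ik}e^{-s^2/(R_i^2+R_k^2)},\qquad
\sigma_{qq}:\sigma_{qd}:\sigma_{dd}=1:2:4 .
\label{gauss}
\end{equation}
As independent parameters we choose $\sigma_{qq}$, $x=A_{qq}$ and $y=A_{dd}$.
Unitarity requires $0<x,y\le1$, and we impose nothing else. The remaining
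parameters are
\begin{equation}
R_q^2=\frac{\sigma_{qq}}{2\pi x},\qquad R_d^2=\frac{2\sigma_{qq}}{\pi y},\qquad
z\equiv A_{qd}=\frac{4xy}{4x+y}.
\label{par}
\end{equation}
The inequalities (\ref{one}) and (\ref{two}) become
\begin{equation}
I\le\sigma_{qq}J(x,y),\qquad\sigma_{in}\ge\sigma_{qq}Q(x,y).
\label{JQ}
\end{equation}
Here $Q$ is a rational function given in the Appendix, and
\begin{equation}
J=L(x)+4L(z)+4L(y),\qquad
L(v)=\frac{{\rm Li}_2(v)}{v}=\sum_{n\ge1}\frac{v^{n-1}}{n^2}.
\end{equation}
Some values at $x=1$ are listed in Table \ref{Ta}, together with the ratio
\[
\kappa(y)=J(1,y)/Q(1,y).
\]

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
$y$ & $z$ & $J(1,y)$ & $Q(1,y)$ & $\kappa(y)$\\\hline\hline
0.36 & 0.3303 & 10.468 & 7.178 & 1.458\\\hline
0.67 & 0.5739 & 11.450 & 6.177 & 1.854\\\hline
0.77 & 0.6457 & 11.874 & 5.921 & 2.005\\\hline
0.90 & 0.7347 & 12.596 & 5.623 & 2.240\\\hline
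1 & 0.8 & 13.599 & 5.418 & 2.510\\\hline
\end{tabular}
\end{center}
\caption{The functions entering the limits (\ref{main}) and (\ref{sqq}).}
\label{Ta}
\end{table}

Our main result is the following. Let $y_0\in(0,1]$ be any number such that
$\kappa(y_0)\le I/\sigma_{in}$. Then, for every wave function and every $A_{qq}$,
one has $A_{dd}\ge y_0$ and
\begin{equation}
\frac{2I}{\pi J(1,1)}\le R_d^2\le\frac{2\sigma_{in}}{\pi y_0\,Q(1,y_0)},
\label{main}
\end{equation}
\begin{equation}
\frac{I}{J(1,1)}\le\sigma_{qq}\le\frac{\sigma_{in}}{Q(1,1)} .
\label{sqq}
\end{equation}

The derivation uses three monotonicity properties.

First, $J$ is strictly increasing in $x$ and in $y$, because $L$ increases and
$z$ increases with both variables.

Second, $Q$ is non-increasing in $x$ and in $y$. To see this, write one of the
four profiles as $f=A\exp(-\pi As^2/\sigma_f)$, and vary its height $A$ at fixed
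integral $\sigma_f$. The derivative of the right-hand side of (\ref{two}) is
$\int W\,\partial_Af\,d^2s$, where $W$ is the product of the other three factors
$1-\sigma_{ik}(s)$. The function $\partial_Af$ has zero integral and changes sign
once, from plus to minus, at some $|s|=s_0$. Since $W$ increases with $|s|$,
\begin{equation}
\int W\,\partial_Af\,d^2s=\int[W(s)-W(s_0)]\,\partial_Af\,d^2s\le0 .
\end{equation}
No height decreases when $x$ or $y$ increases, and the property follows.

Third, $yQ(1,y)$ increases with $y$. By (\ref{par}) it equals the right-hand side
of (\ref{two}) multiplied by $2/(\pi R_d^2)$. At $x=1$ and fixed $R_d$, both
$R_q^2=yR_d^2/4$ and $z$ increase with $y$. Thus every profile grows pointwise,
and so does the integrand of (\ref{two}).

The first two properties and (\ref{JQ}) give (\ref{sqq}) at once. The lower limit
in (\ref{main}) then follows from (\ref{par}) and $y\le1$. Dividing the two
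inequalities (\ref{JQ}) we obtain
\begin{equation}
\kappa(y_0)\le\frac{I}{\sigma_{in}}\le\frac{J(x,y)}{Q(x,y)}\le\kappa(y).
\label{chain}
\end{equation}
Since $\kappa$ is strictly increasing, $y\ge y_0$. Finally,
\begin{equation}
R_d^2=\frac{2\sigma_{qq}}{\pi y}\le\frac{2\sigma_{in}}{\pi yQ(x,y)}
\le\frac{2\sigma_{in}}{\pi yQ(1,y)}\le\frac{2\sigma_{in}}{\pi y_0Q(1,y_0)},
\end{equation}
which completes the derivation.

The interval (\ref{main}) is optimal for given $I$ and $\sigma_{in}$. More
precisely, suppose that $I/\sigma_{in}$ lies above $J(1,1)/9\approx1.511$ and does
not exceed $\kappa(1)$, and choose $y_0$ so that $\kappa(y_0)=I/\sigma_{in}$. We
show that every $R_d$ in (\ref{main}) then occurs.

Take $x=1$, any $y\in[y_0,1]$ and $\sigma_{qq}=I/J(1,y)$. Place the constituents
at the fixed points
\begin{equation}
s_q=\xi e_1,\quad s_d=-\lambda\xi e_1,\quad s_q'=\xi e_2,\quad
s_d'=-\lambda\xi e_2,
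\end{equation}
where $e_1,e_2$ are orthogonal unit vectors and $\lambda>0$ is the mass ratio.
The opacity equals $I$ for all $\xi$. As $\xi$ grows from zero to infinity, the
four $c_{ik}$ separate. The inelastic cross-section therefore goes continuously
from $I/\kappa(y)\le\sigma_{in}$ to $9\sigma_{qq}>\sigma_{in}$, and equals
$\sigma_{in}$ at some $\xi$. The radius $R_d^2=2I/[\pi yJ(1,y)]$ covers the whole
interval as $y$ goes from $y_0$ to 1.

The upper end is reached at $\xi=0$, which is a limiting case of the wave function
of \cite{bb}. The configurations with $\xi>0$ are not rotationally symmetric. The
lower limit might thus be raised by imposing that symmetry.

The limits which follow from the measured cross-sections and (\ref{data}) are
given in Table \ref{Tb}.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|l|c|c|c|c|c|c|}\hline\hline
$\sqrt s$ & $\sigma_{in}$ & $\sigma_{el}$ & $I/\sigma_{in}$ & $y_0$ &
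$R_d$ [fm] & $R_d$ [fm]\\
 & [mb] & [mb] & at least & & Gaussian & any shape\\\hline\hline
53 GeV \cite{isr} & 35.22 & 7.45 & 1.467 & 0.36 & 0.49--0.94 & $>0.43$\\\hline
2.76 TeV \cite{totem} & 62.8 & 21.8 & 1.865 & 0.67 & 0.74--0.99 & $>0.65$\\\hline
7 TeV \cite{totem} & 72.9 & 25.1 & 1.855 & 0.67 & 0.79--1.06 & $>0.70$\\\hline
13 TeV \cite{totem} & 79.5 & 31.0 & 2.009 & 0.77 & 0.86--1.06 & $>0.76$\\\hline
13 TeV \cite{atlas} & 77.4 & 27.3 & 1.883 & 0.67 & 0.82--1.10 & $>0.73$\\\hline
\end{tabular}
\end{center}
\caption{Limits on the diquark radius for an arbitrary wave function, from
(\ref{main}) and (\ref{free}). They are evaluated at the central values of the
cross-sections and rounded outwards.}
\label{Tb}
\end{table}

The fitted radii at 53 GeV and 7 TeV \cite{bb,ncc} lie inside these intervals, as
they should. For the TOTEM data at 13 TeV, a change of either cross-section by one
standard deviation (1.8 mb for $\sigma_{in}$, 1.7 mb for $\sigma_{el}$) moves the
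limits by less than 0.03 fm. The same data give $A_{dd}\ge0.77$ and
$11.7<\sigma_{qq}<14.7$ mb. If one sets $A_{qq}=1$, as in \cite{ncc,cs}, this means
$0.43<R_q<0.49$ fm.

A natural measure of the transverse radius of the proton is $\sqrt B$, where $B$
is the forward slope, since the mean square radius of the amplitude is $2B$ and is
shared by two protons. At 13 TeV one has $B\approx20.4$ GeV$^{-2}$ \cite{totem},
i.e. $\sqrt B\approx0.89$ fm. With the TOTEM data the diquark radius thus lies
between about 0.97 and 1.2 times that of the proton.

\section{Diquark as a constituent of arbitrary shape}

The profiles (\ref{gauss}) are overlaps of two Gaussian parton densities, the
diquark containing twice as many partons as the quark \cite{bb,chs}. We now replace
the Gaussians by arbitrary normalized densities $\rho_q,\rho_d\ge0$:
\begin{equation}
\sigma_{ik}(s)=\int h_i(r)h_k(r-s)\,d^2r,\qquad
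h_q=\sqrt{\sigma_{qq}}\,\rho_q,\quad h_d=2\sqrt{\sigma_{qq}}\,\rho_d .
\label{overlap}
\end{equation}
The radius $R_i$ is the transverse r.m.s. radius of $\rho_i$, which agrees with
the previous definition for a Gaussian. No symmetry or monotonicity of $\rho_i$ is
assumed. With $\|h\|_p=(\int h^pd^2r)^{1/p}$ we have
$\sigma_{ik}=\|h_i\|_1\|h_k\|_1$. The unitarity condition $\sigma_{ii}(0)\le1$
reads $\|h_i\|_2\le1$.

We shall show that, for every wave function and every pair of densities,
\begin{equation}
\frac{I}{15.31}\le\sigma_{qq}\le\frac{\sigma_{in}}{4},\qquad
R_d^2\ge\frac{I}{27.06}.
\label{free}
\end{equation}

The upper limit on $\sigma_{qq}$ is immediate, because (\ref{jensen}) gives
$\sigma(b)\ge\langle\sigma_{dd}(b+c_{dd})\rangle$. For the lower limit we expand the
logarithm in (\ref{one}),
\begin{equation}
I\le\sum_{i,k}\sum_{n\ge1}\frac1n\int\sigma_{ik}^n(s)\,d^2s,
\label{series}
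\end{equation}
and use the sharp Young inequality \cite{young}. In the plane it states that, for
$p,p_1,n\ge1$ with $1/p+1/p_1=1+1/n$, a convolution obeys
\begin{equation}
\|h*g\|_n\le\beta_p\beta_{p_1}\beta_{n'}\|h\|_p\|g\|_{p_1},\qquad
\beta_p=\frac{p^{1/p}}{p'^{\,1/p'}} .
\label{young}
\end{equation}
Here $p'=p/(p-1)$ and $\beta_1=\beta_\infty=1$. For $1/p=(1+\theta)/2$ with
$0\le\theta\le1$, H\"older's inequality and unitarity give
\begin{equation}
\|h_i\|_p\le\|h_i\|_1^\theta\,\|h_i\|_2^{1-\theta}\le\|h_i\|_1^\theta .
\end{equation}
Choosing $\theta=1/n$ for both factors in (\ref{young}) we find, for any pair,
\begin{equation}
\int\sigma_{ik}^n(s)\,d^2s\le C_n\sigma_{ik},\qquad
C_n=\frac{4n^n}{(n+1)^{n+1}} .
\label{Cn}
\end{equation}
For the mixed pair and $n\ge2$ we use instead $\theta=2/n$ for the quark and
$\theta=0$ for the diquark:
\begin{equation}
\int\sigma_{qd}^n(s)\,d^2s\le C_n'\sigma_{qq},\qquad
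C_n'=(\beta_p\beta_{n'})^n,\quad\frac1p=\frac12+\frac1n .
\label{Cnp}
\end{equation}
It is shown in the Appendix that
\begin{equation}
K\equiv\sum_{n\ge1}\frac{C_n}{n}<1.829,\qquad
K'\equiv\sum_{n\ge2}\frac{C_n'}{n}<1.082 .
\label{K}
\end{equation}
The $qq$ and $dd$ terms of (\ref{series}) together contribute at most
$5K\sigma_{qq}$. Each of the two mixed terms contributes at most
$(2+K')\sigma_{qq}$. The total is below $15.31\,\sigma_{qq}$, as claimed.

To pass from the cross-section to the radius, put the origin at the centre of
$\rho_i$ and let $w=\max(3R_i^2-r^2,0)$. The Schwarz inequality
gives\footnote{This estimate is classical. It was recently used in the same form
for double parton scattering \cite{fmy}.}
\begin{equation}
2R_i^2\le\int w\rho_i\,d^2r\le3\sqrt\pi\,R_i^3\,\|\rho_i\|_2 .
\end{equation}
Since $\|\rho_i\|_2=\|h_i\|_2/\|h_i\|_1\le1/\|h_i\|_1$, it follows that
\begin{equation}
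\|h_i\|_1^2\le\frac{9\pi}{4}R_i^2 .
\label{area}
\end{equation}
For the diquark this is $\sigma_{qq}\le9\pi R_d^2/16$, and the last inequality in
(\ref{free}) follows.

For Gaussians (\ref{main}) reads $R_d^2\ge I/21.36$, and this value is attained.
The best possible constant for general densities therefore lies between 21.36 and
27.06. In other words, no choice of the shapes can reduce the lower limit on $R_d$
by as much as 12\%. The numerical limits are given in the last column of
Table \ref{Tb}.

The ratio $1:2:4$ can also be abandoned, and the number of constituents left free.
For any functions $h_i\ge0$ in (\ref{overlap}), the relations (\ref{series}),
(\ref{Cn}) and (\ref{area}) give
\begin{equation}
I\le K\Big(\sum_i\|h_i\|_1\Big)^2\le12.93\,\Big(\sum_iR_i\Big)^2 .
\label{anyN}
\end{equation}
With the TOTEM data at 13 TeV, the radii of the constituents must add up to more
than 1.11 fm.

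\section{Discussion and conclusions}

We have obtained three results, each valid for every nucleon wave function.

(i) The radius of a Gaussian diquark is confined to the interval (\ref{main}). The
TOTEM cross-sections at 13 TeV give $0.86<R_d<1.06$ fm.

(ii) The large diquark found in \cite{bb} is, at LHC energies, not a product of
the Gaussian ansatz. For arbitrary parton densities the same data require
$R_d>0.76$ fm, about 85\% of the proton radius.

(iii) The constituents themselves must change with energy. By (\ref{sqq}),
$\sigma_{qq}$ is below 6.6 mb at 53 GeV and above 11.7 mb at 13 TeV. For arbitrary
shapes (\ref{free}) gives 8.9 mb and 10.4 mb, which still do not overlap. The early
fits \cite{nc} attributed the rise of the cross-sections mainly to a growing
quark-diquark separation, whereas \cite{ncc} found growing constituents. We see that
no change of the wave function alone can produce the rise.

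We add some remarks on the scope of these statements.

(a) The limits are necessary conditions within the model. We have not shown that
some wave function reproduces the full differential cross-section at 13 TeV.

(b) The method is effective when the proton is nearly black. At ISR energies the
interval is wide and the fits are much more precise. There our lower limit is no
better than the elementary one, $R_d^2\ge2\sigma_{in}/9\pi$, which follows from
$\sigma_{in}\le9\sigma_{qq}$ in the prescription of \cite{bb}. At 13 TeV the
elementary limit is 0.75 fm, to be compared with 0.86 fm.

(c) The estimate (\ref{data}) uses only two cross-sections. Evaluating $I$ from a
reconstructed profile would narrow the interval from both sides. For example, at
$I/\sigma_{in}=2.24$ its ends differ by less than 10\%, and at
$I/\sigma_{in}=\kappa(1)$ they coincide.

(d) By (\ref{chain}), the constituents (\ref{gauss}) cannot give
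$I/\sigma_{in}>2.510$. For a purely absorptive amplitude (\ref{data}) then implies
$\sigma_{el}/\sigma_{tot}<0.34$. No wave function allows this model to approach the
black disc value $1/2$.

(e) We have not shown that the quark is much smaller than the diquark. Note,
however, that for $A_{qq}=1$ the inequality $R_d\ge2R_q$ follows from (\ref{par}) and
unitarity, without any use of data.

(f) If the diquark is resolved into two quarks, (\ref{anyN}) gives $R_q>0.37$ fm at
13 TeV for any three-quark correlations. It does not restrict the distance between
the quarks. Profiles which are not overlaps, such as black discs, are outside the
scope of Section 4. The L\'evy-stable profiles of \cite{chs} are included. Their
r.m.s. radius is infinite, but the limits on $\sigma_{qq}$ in (\ref{free}) apply to
them to all orders of multiple scattering.

\section{Appendix}

Expanding the product in (\ref{two}) and integrating the Gaussians one finds
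\begin{equation}
Q(x,y)=\sum(-1)^{j+l+m+1}\binom{2}{l}\frac{x^jz^ly^m}{jx+lz/2+my/4},
\end{equation}
where $j,m=0,1$ and $l=0,1,2$, with the term $j=l=m=0$ omitted.

We now derive (\ref{K}). For $1/p=(1+\theta)/2$ the constants in (\ref{young}) are
\begin{equation}
\beta_p=2^\theta\frac{(1-\theta)^{(1-\theta)/2}}{(1+\theta)^{(1+\theta)/2}},\qquad
\beta_{n'}^{\,n}=\frac1n\Big(\frac{n}{n-1}\Big)^{n-1}.
\end{equation}
With $\theta=1/n$ the product $\beta_p^{2n}\beta_{n'}^{\,n}$ equals $C_n$ of
(\ref{Cn}). The first five terms of $K$ add up to $1.57243$. For the others we use
$(1+1/n)^{n+1/2}>e$, which gives
\begin{equation}
\frac{C_n}{n}<\frac{4}{e\,n\sqrt{n(n+1)}}<\frac{4}{e\,(n-\frac14)(n+\frac34)} .
\end{equation}
The sum over $n\ge6$ telescopes to $4/(5.75\,e)<0.25592$. Hence $K<1.829$.

With $\theta=2/n$ one has $C_2'=1$ and $C_3'=27/5^{5/2}<4/(3e)$. For $n\ge4$,
expansion of the logarithms gives
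\begin{gather}
n\ln\beta_p=\ln\frac{4}{e^2}+\sum_{k\ge1}\frac{(2/n)^{2k}}{k(2k+1)}
\le\ln\frac{4}{e^2}+\frac{4}{3(n^2-4)},\\
(n-1)\ln\frac{n}{n-1}\le1-\frac{1}{2n}.
\end{gather}
Since $8n\le3(n^2-4)$ for $n\ge4$, we obtain $C_n'\le4/(en)$ for all $n\ge3$.
Therefore
\begin{equation}
K'\le\frac12+\frac4e\Big(\frac{\pi^2}{6}-\frac54\Big)<1.082 .
\end{equation}

\end{document}
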